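\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{condition}[definition]{Condition}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\tp}{\tilde\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Smooth and strange random quasi-periodic paths\\ of stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
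\maketitle

\begin{abstract}
We classify the attracting random quasi-periodic paths of stochastic differential equations on $\T^k\times\R^l$ with additive noise and negative top Lyapunov exponent. No contraction is assumed. Such a path is either almost surely $C^\infty$ in the phase of the forcing, or it is a strange nonchaotic attractor: almost surely it is discontinuous at every phase, and the closure of its graph has Hausdorff dimension larger than the number of frequencies. The first case occurs if and only if the forcing can be removed from the angular variables by a change of coordinates of an explicit form. Thus noise destroys strange nonchaotic attractors on $\R^d$, and on tori every non-constant additive forcing creates one. In dimension one no hypothesis on the exponent is needed. The results hold for all rationally independent frequencies and all noise intensities.
\end{abstract}

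\section{Introduction}
Let the components of $\nu=(1/\tau_1,\dots,1/\tau_m)$ be rationally independent. A motion with these frequencies is quasi-periodic if it has the form
$$t\longmapsto F(t\nu)$$
for a \emph{continuous} function $F$ on the torus $\T^m=\R^m/\Z^m$. Continuity cannot be taken for granted. A dissipative system under quasi-periodic forcing may have an attracting response $F(t\nu)$, with negative Lyapunov exponents, for which $F$ is measurable but discontinuous. The graph of $F$ is then called a strange nonchaotic attractor (SNA) (\cite{GOPY}). Such attractors are seen in the damped pendulum (\cite{RO}) and in models of glacial cycles (\cite{MCA}). Existence proofs rest on special structure or on multiscale analysis for suitable frequencies (see e.g.\ \cite{Keller},\cite{Jager},\cite{Fuhrmann},\cite{Raj}). The relation between noise and SNAs has been explored numerically (\cite{KKMA},\cite{WZLL},\cite{MC}).

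A mathematical framework for quasi-periodicity in the presence of noise was given by Feng, Qu and Zhao \cite{FQZ}, following the theory of random periodic paths (\cite{ZZ},\cite{FZ}). They ask for a pathwise solution $\varphi$ whose pull-back
$$t\longmapsto\varphi(t,\theta_{-t}\omega)$$
is quasi-periodic for almost every $\omega$, and they construct one when the equation is globally contracting. This excludes double wells, oscillators and pendula. Later work removed the contraction at the level of laws: see \cite{FQZ2} for weakly dissipative equations, including the stochastic resonance model, and \cite{LL} for the Navier--Stokes equations. For periodic forcing, laws are treated in \cite{BW}, and a random periodic orbit of the scalar double-well equation is found in \cite{CLRS}. As far as we know, it has not been determined when the pull-back of a non-contracting equation is quasi-periodic.

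In this paper we answer this question for nonchaotic equations with additive noise,
\begin{equation}\label{SDE}
dX_t=b(r+t\nu,X_t)\,dt+\sigma\,dW_t,\qquad X_t\in M=\T^k\times\R^l .
\end{equation}
Here $r\in\T^m$ is the phase of the forcing, $b$ is smooth and dissipative at infinity, and $\sigma$ is non-degenerate or acts on the velocities of a mechanical system. We suppose that the top Lyapunov exponent $\lambda$ is negative. An attracting random quasi-periodic path
$$\varphi(t,\omega)=\tp(t\nu,\theta_t\omega)$$
then exists exactly when any two points can be steered together (Theorem \ref{thm:exist}). We call $\tp$ its hull. We prove that only two behaviours are possible (Theorem \ref{thm:dich}):
\begin{itemize}
\item $\tp(\cdot,\omega)$ is almost surely $C^\infty$; or
\item $\tp(\cdot,\omega)$ is almost surely discontinuous at every point of $\T^m$, with oscillation bounded below by a deterministic constant, and the closure of its graph has Hausdorff dimension larger than $m$.
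\end{itemize}
In both cases $\tp$ is continuous in probability, so the quasi-periodic measure is continuous in the phase even when the path is strange.

Our main result, Theorem \ref{thm:main}, decides between the two cases from the drift alone. \emph{The hull is smooth if and only if there are a linear map $\pi$, injective on the angular directions $\R^k\times\{0\}$, and smooth maps $h$ and $g$ such that}
$$\pi\big[b(r,h(r)+x)-\partial_\nu h(r)\big]=g(\pi x)\qquad\text{for all }r,x .$$
The criterion does not involve $\sigma$, and no Diophantine or smallness condition is imposed.

On $\R^d$ one can take $\pi=0$, so the attractor is always a smooth random torus. This applies, for every $\sigma\ne0$ and every smooth $f$, to the stochastic resonance model
$$dX_t=\big(X_t-X_t^3+f(r+t\nu)\big)dt+\sigma\,dW_t,$$
and also to scalar equations which have an SNA when $\sigma=0$. On a torus the criterion says that the equation is an autonomous one seen in a moving frame. For instance, the phase oscillator
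$$dX_t=\big(a+\sin2\pi X_t+f(r+t\nu)\big)dt+\sigma\,dW_t$$
has an SNA with dense graph for every $a$, every $\sigma\neq0$ and every non-constant smooth $f$. The damped pendulum has an SNA for every non-constant forcing for which $\lambda<0$.

Strangeness comes from a rigidity argument. Two solutions driven by the same noise merge in $M$, so their lifts to $\R^d$ end up differing by a lattice vector. If the hull is continuous, this vector cannot depend on the phase along two independent copies of the hull. But the noise can translate one copy against the other at will. These facts are compatible only if the shape of the hull, modulo a linear subspace, is not random. That shape is the map $h$.

The closest earlier results are the following. Synchronization of autonomous equations was studied by Le Jan \cite{LeJan}, Baxendale \cite{Bax91}, Crauel and Flandoli \cite{CF98}, Flandoli, Gess and Scheutzow \cite{FGS} and Newman \cite{Newman}. Section \ref{sec:exist} adapts their ideas and Le Page's moment method \cite{LePage}, making the estimates uniform in the phase. J\"ager and Keller \cite{JK} extended a theorem of Sturman and Stark \cite{SS} to obtain continuous random invariant graphs. They assume a negative exponent for \emph{every} invariant measure on a random compact set, including measures which depend on the future of the noise. Our Proposition \ref{prop:smooth} uses a semi-uniform ergodic argument of the same kind, followed by a random version of Stark's regularity theorem \cite{Stark}. Gorodetski and Kleptsyn \cite{GK} found a dense set of exceptional parameters for monotone families of random $SL(2,\R)$ products, which is a linear relative of our strange case. We do not treat multiplicative noise or the case $\lambda\ge0$.

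\section{Random quasi-periodic path and quasi-periodic measure}\label{sec:exist}
\subsection{Conditions and a priori estimates}
Let $m\geq1$, $d=k+l\ge1$, $\Gamma=\Z^k\times\{0\}\subset\R^d$ and $M=\R^d/\Gamma$. Let $Q$ be the orthogonal projection onto $\{0\}\times\R^l$. We consider solutions both in $\R^d$, with norm $|\cdot|$, and in $M$, with distance $\dist$. The matrix $\sigma$ is constant. The two-sided Brownian motion $W_t(\omega)=\omega(t)$ is defined on the canonical space $(\Omega,\F,P)$ with Wiener shift $\theta_t$. Its past $\F^-$ and future $\F^+$ are independent. Constants $C$ and $p$ may change from line to line.

\begin{condition}\label{C1}
The drift $b:\T^m\times M\to\R^d$ is $C^\infty$, and there are $L,\alpha,C>0$ such that:
\begin{description}
\item[(1)] $\langle b(r,x)-b(r,y),x-y\rangle\le L|x-y|^2$ for all $r\in\T^m$ and $x,y\in\R^d$;
\item[(2)] $\langle Qb(r,x),Qx\rangle\le C-\alpha|Qx|^2$ for all $r,x$;
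\item[(3)] $b$ and each of its derivatives is bounded by a polynomial in $|Qx|$.
\end{description}
\end{condition}
On a torus every smooth drift satisfies this condition. For a continuous \emph{control} $w:[0,t]\to\R^d$ with $w(0)=0$, let $U^r_t(w)x$ be the value at time $t$ of the solution of
$$x_s=x+\int_0^sb(r+s'\nu,x_{s'})\,ds'+w(s).$$
The difference $y=x-w$ solves an ordinary differential equation, and by (1) it exists for all times. The map $U^r_t(w)$ commutes with $\Gamma$, is $e^{Lt}$-Lipschitz and depends continuously on $w$. The solution of \eqref{SDE} is $u^r_t(\omega)x=U^r_t(\sigma\omega)x$, and
$$u^r_{s+t}(\omega)=u^{r+s\nu}_t(\theta_s\omega)\circ u^r_s(\omega).$$
By (1), (3) and variation of constants, every derivative in $(r,x)$ of order at least one satisfies
\begin{equation}\label{deriv}
|\partial^\beta u^r_T(\omega)x|\le C_{\beta,T}\Big(1+|Qx|+\sup_{[0,T]}|\omega|\Big)^{p_\beta}.
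\end{equation}

Let $\A_t$, $t>0$, be the closure under locally uniform convergence of the set of maps $(r,x)\mapsto U^r_t(w)x$. We call its elements $\Psi=(\Psi^r)$ \emph{attainable}. Concatenating controls shows that attainable maps can be composed, with the phase advanced accordingly. Moreover,
\begin{equation}\label{transl}
\Psi\in\A_t,\ c\in\R^d\quad\Longrightarrow\quad \Psi(\cdot+c)\in\A_t\ \text{ and }\ \Psi+c\in\A_t .
\end{equation}
To see this, add to the control a ramp from $0$ to $c$ on $[0,1/j]$ or on $[t-1/j,t]$, and let $j\to\infty$ in the equation for $y$.

\begin{condition}\label{C2}
For each $t>0$, the support of the law of the random map $(r,x)\mapsto u^r_t(\omega)x$ is $\A_t$.
\end{condition}

\begin{remark}\label{rem:second}
Wiener measure has full support, so Condition \ref{C2} holds when $\sigma$ has rank $d$. It also holds for the mechanical system
$$dy=v\,dt,\qquad dv=\big(F(r+t\nu,y)-\gamma v\big)dt+\sigma_0\,dW_t$$
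on $\T^k\times\R^k$ with $\sigma_0$ invertible. Indeed, smooth controls $(w_1,w_2)$ with $\dot w_1(0)=\dot w_1(t)=0$ are dense. Replacing $v$ by $v+\dot w_1$ shows that such a control gives the same time-$t$ map as $(0,\gamma w_1+\dot w_1+w_2)$.
\end{remark}

Conditions \ref{C1} and \ref{C2} are assumed throughout.

\begin{lemma}\label{lem:absorb}
There are $c_0>0$ and an $\F^-$-measurable $R>0$ with finite moments of all orders such that, almost surely, for all $r$, $x$ and $t\ge0$,
$$|Qu^r_t(\omega)x|\le e^{-c_0t}|Qx|+R(\theta_t\omega).$$
\end{lemma}
\begin{proof}
Let $z=Qz$, $0<\epsilon\le1/2$ and $x^*=x-Qx+z/\epsilon$. Then
$$\langle Qb(r,x),Qx-z\rangle=(1-\epsilon)\langle Qb(r,x),Qx\rangle+\epsilon\langle b(r,x),x-x^*\rangle .$$
By (1), the last inner product is at most $(L+1)|Qx-z/\epsilon|^2+|b(r,x^*)|^2$. For a small fixed $\epsilon$, (2) and (3) therefore give
$$\langle Qb(r,x),Qx-z\rangle\le-\tfrac\alpha4|Qx|^2+C(1+|z|)^p.$$
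Use this with $z=Qw(s)$ in the equation for $|Qy|^2$. We obtain
$$|QU^r_t(w)x|\le e^{-c_0t}|Qx|+C\Big(1+\sup_{[0,t]}|w|\Big)^p,\qquad c_0=\alpha/8 .$$
Now cut $[0,t]$ into unit intervals, starting from $t$, and iterate. The claim follows with $R(\omega)=C\sum_{j\ge0}e^{-c_0j}(1+\mathrm{osc}_{[-j-1,-j]}\,\omega)^p$.
\end{proof}

\subsection{Existence and uniqueness of random quasi-periodic path}
The lifted process $(r+t\nu,X_t)$ on $\T^m\times M$ has a Feller semigroup $P_t$. By Lemma \ref{lem:absorb}, its invariant probability measures form a non-empty compact set $\mathcal I$, and they have all moments. With $D$ the derivative in $x$, put
$$a_t(r,x)=\E\log\|Du^r_t(x)\|\le Lt,\qquad
\lambda=\sup_{\mu\in\mathcal I}\ \inf_{t>0}\frac1t\int a_t\,d\mu .$$
Since $a_{s+t}\le a_s+P_sa_t$, the infimum is a limit as $t\to\infty$. We call $\lambda$ the top Lyapunov exponent.

\begin{definition}
A measurable map $\tp:\T^m\times\Omega\to M$ is an \emph{attracting hull} if
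$$u^{r-t\nu}_t(\theta_{-t}\omega)x\longrightarrow\tp(r,\omega)\quad\text{in probability as }t\to\infty,$$
uniformly for $r\in\T^m$ and for $x$ in compact sets. The equation is \emph{proximal} if, for all $r\in\T^m$ and $x,y\in M$, the infimum of $\dist(\Psi^rx,\Psi^ry)$ over attainable $\Psi$ is zero.
\end{definition}
An attracting hull is unique up to modification and continuous in probability. For all $r$ and $t\ge0$ it satisfies
\begin{equation}\label{inv}
u^r_t(\omega)\tp(r,\omega)=\tp(r+t\nu,\theta_t\omega)\quad\text{a.s.}
\end{equation}
Hence $\varphi(t,\omega)=\tp(t\nu,\theta_t\omega)$ is a random quasi-periodic path in the sense of \cite[Definition 3.1]{FQZ}, in which null sets may depend on time. The laws $\tilde\rho_r$ of $\tp(r)$ form a quasi-periodic measure.

\begin{theorem}\label{thm:exist}
Assume $\lambda<0$. An attracting hull exists if and only if the equation is proximal. In that case it can be chosen $\mathcal B(\T^m)\otimes\F^-$-measurable with $|Q\tp(r,\omega)|\le R(\omega)$, and $\mathcal I$ consists of the single measure $\bar\mu=\int\delta_r\times\tilde\rho_r\,dr$.
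\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{lem:local}
Assume $\lambda<0$. There are $q,c_1,C>0$ such that for all $r$, all $x\in\R^d$, $\delta>0$ and $0<\epsilon\le1$,
$$P\big\{\diam u^r_t(B(x,\delta))\le\epsilon e^{-c_1t}\text{ for all }t\ge0\big\}\ge1-C(1+|Qx|^2)(\delta/\epsilon)^q .$$
\end{lemma}
\begin{proof}
For $A,\varrho,T>0$ define the bounded random variable
$$\xi(r,x,\omega)=\max\Big\{-A,\ \log\sup_{|y-x|\le\varrho}\|Du^r_T(\omega)(y)\|\Big\}.$$
The function $\E\xi$ is continuous in $(r,x)$ and decreases to $a_T$ as $A\uparrow\infty$ and $\varrho\downarrow0$. In particular $a_T$ is upper semicontinuous.

We first claim that $\limsup_{t\to\infty}t^{-1}\sup_Ba_t\le\lambda$ for every compact $B\subset\T^m\times M$. Let $t_j\to\infty$ and $z_j\in B$. Along a subsequence, $t_j^{-1}\int_0^{t_j}P_s^*\delta_{z_j}ds$ converges to some $\mu\in\mathcal I$. Fix $T$ and put $n=\lfloor t/T\rfloor-1$. Subadditivity gives $a_t\le\sum_{i<n}P_{s+iT}a_T+2LT$ for $0\le s<T$. Averaging over $s$,
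$$a_t\le\frac1T\int_0^{nT}P_sa_T\,ds+2LT .$$
Thus $\limsup_ja_{t_j}(z_j)/t_j\le T^{-1}\int a_T\,d\mu$ for every $T$, which proves the claim.

Fix $0<\chi<-\lambda$. Put $C_0=2\E R^2$ and $R_0^2=16C_0(L+\chi)/\chi$. Choose $T$ so large that $\E|Qu^r_Tx|^2\le\frac14|Qx|^2+C_0$ everywhere and $a_T<-\chi T$ on $\{|Qx|\le R_0\}$. By compactness we can choose $A$ and $\varrho$ with $\E\xi<-\chi T$ on this set. Since $\xi\le LT$, with $\beta=\chi T/(4C_0)$ we have everywhere
$$\E\xi\le-\chi T+\tfrac14\beta|Qx|^2 .$$
Let $\mathsf V(x)=1+q\beta|Qx|^2$. For small $q>0$ we have $e^{q\xi}\le2$, and so
$$\E\big[e^{q\xi}\mathsf V(u^r_Tx)\big]\le1+q\E\xi+Cq^2+2q\beta\big(\tfrac14|Qx|^2+C_0\big)
\le1-\tfrac14q\chi T+\tfrac34q\beta|Qx|^2\le\kappa\mathsf V(x)$$
with a constant $\kappa<1$.

Write $X_t=u^r_tx$, $\xi_j=\xi(r+jT\nu,X_{jT},\theta_{jT}\omega)$ and $\Xi_n=\xi_0+\dots+\xi_{n-1}$. Then $\kappa^{-n}e^{q\Xi_n}\mathsf V(X_{nT})$ is a positive supermartingale. Hence, with probability at least $1-\mathsf V(x)\Lambda^{-q}$, we have $e^{\Xi_n}\le\Lambda\kappa^{n/q}$ for all $n$. If $\delta\Lambda\le\varrho$, induction shows that on this event $u^r_{nT}(B(x,\delta))$ lies within $\delta e^{\Xi_n}$ of $X_{nT}$. Take $\Lambda=c\epsilon/\delta$ with a small constant $c$, and use the Lipschitz bound $e^{LT}$ for intermediate times.
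\end{proof}

Fix $\delta_0>0$ such that, for every $r$,
\begin{equation}\label{delta0}
P\{\diam u^r_t(B(0,\delta_0))\to0\}\ge1/2 .
\end{equation}

\begin{lemma}\label{lem:slip}
Assume $\lambda<0$ and proximality. For all $r\in\T^m$ and $x,y\in\R^d$, the limit
$$\ell(r,x,y)=\lim_{t\to\infty}\big(u^r_ty-u^r_tx\big)$$
exists almost surely and lies in $\Gamma$. The convergence in probability is locally uniform in $(r,x,y)$, and $\ell$ is continuous in probability.
\end{lemma}
\begin{proof}
Let $\mathsf p(r,x,y)$ be the probability that $\dist(u^r_tx,u^r_ty)\to0$. By proximality and \eqref{transl}, some attainable map sends $x$ and $y$ into $B(0,\delta_0)+\Gamma$. This remains true for nearby maps and nearby $(r,x,y)$. By Condition \ref{C2}, \eqref{delta0} and the Markov property, $\mathsf p$ is bounded away from zero on compact subsets of $\T^m\times M\times M$.

By Lemma \ref{lem:absorb} and the ergodic theorem, $(u^r_nx,u^r_ny)$ returns to a fixed compact set infinitely often. By L\'evy's zero-one law, $\mathsf p(r+n\nu,u^r_nx,u^r_ny)$ converges to the indicator of the event in question. Hence $\mathsf p=1$. The difference of the lifts is continuous in $t$, so it converges to a point of $\Gamma$.

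Now fix $(r_0,x_0,y_0)$ and $0<\epsilon<1/4$. By Lemma \ref{lem:absorb} there is a compact $B\subset M$ with $P(u^r_tx\in B)>1-\epsilon$ for all $r$, $t$ and all $x$ near $x_0$. Choose $\delta$ such that the probability in Lemma \ref{lem:local} exceeds $1-\epsilon$ for centres in $B$. Choose $t_0$ such that $u^{r_0}_{t_0}y_0-u^{r_0}_{t_0}x_0$ is within less than $\delta$ of its nearest lattice point $e(\omega)$ with probability greater than $1-\epsilon$. For $(r,x,y)$ near $(r_0,x_0,y_0)$, the difference $u^r_{t_0}y-u^r_{t_0}x$ is within $\delta$ of the same $e(\omega)$ with probability greater than $1-2\epsilon$. By the Markov property, with probability greater than $1-4\epsilon$ it stays within $\epsilon$ of $e(\omega)$ after time $t_0$, and $\ell(r,x,y)=e(\omega)$. This proves both remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If an attracting hull exists, then $\dist(u^r_tx,u^r_ty)\to0$ in probability, so the equation is proximal.

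Existence: Assume proximality. For $s\ge t$ we have $u_s^{r-s\nu}(\theta_{-s}\omega)y=u_t^{r-t\nu}(\theta_{-t}\omega)Y$, where $Y$ is independent of the noise after time $-t$ and $|QY|\le|Qy|+R(\theta_{-t}\omega)$. By Lemma \ref{lem:slip}, the distance from this point to $u_t^{r-t\nu}(\theta_{-t}\omega)x$ tends to zero in probability as $t\to\infty$. The convergence is uniform in $s$, in $r$, and in $x,y$ from a compact set. So there are $t_j\to\infty$ such that, for each $r$, the sequence $u_{t_j}^{r-t_j\nu}(\theta_{-t_j}\omega)0$ converges almost surely. Let $\tp(r,\omega)$ be the limit where it exists, and $0$ elsewhere. This is an attracting hull with the stated properties.

Uniqueness of the invariant measure: Any $\mu\in\mathcal I$ has Lebesgue marginal on $\T^m$. Hence $\mu=P_t^*\mu\to\bar\mu$ by the uniform convergence.
\end{proof}

\section{Smooth and strange random quasi-periodic paths}
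In this section $\lambda<0$ and the equation is proximal. Let $K(\omega)\subset\T^m\times M$ be the support of the image of Lebesgue measure under $r\mapsto(r,\tp(r,\omega))$. This is the essential closure of the graph. It is an $\F^-$-measurable random compact set, and modifying $\tp$ changes it only on a null set of $\omega$. Denote its fibres by $K(r,\omega)$. By \eqref{inv} and Fubini's theorem, for each $t\ge0$, almost surely
\begin{equation}\label{Kinv}
u^r_t(\omega)K(r,\omega)=K(r+t\nu,\theta_t\omega)\quad\text{for all }r .
\end{equation}

\begin{definition}
The hull is \emph{smooth} if it has a modification such that, on a shift-invariant set of full measure, $\tp(\cdot,\omega)$ is $C^\infty$ and \eqref{inv} holds for all $r$ and $t\geq0$. It is \emph{strange} if there are constants $\delta,q>0$ such that almost surely
$$\diam K(r,\omega)\ge\delta\ \text{ for every }r\in\T^m,\qquad\dim_HK(\omega)\ge m+q .$$
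\end{definition}
A smooth hull gives a perfect random quasi-periodic path in the sense of \cite{FQZ}. A strange hull has oscillation at least $\delta$ in every non-empty open set of phases, even after a null set of phases is discarded. In that case no modification of $t\mapsto\varphi(t,\theta_{-t}\omega)$ has the form $F(t\nu,\omega)$ with $F(\cdot,\omega)$ continuous. Indeed, by continuity in probability, such an $F$ would be a modification of $\tp$.

\begin{theorem}\label{thm:dich}
Assume $\lambda<0$ and proximality. Then the attracting hull is either smooth or strange.
\end{theorem}

We prepare the proof with two lemmas and a proposition. Call a compact set $A\subset M$ \emph{shrinkable at $r$} if $\diam u^r_t(A)\to0$ with positive probability.

\begin{lemma}\label{lem:shrinkable}
A compact set $A\subset M$ is shrinkable at $r$ in each of the following cases:
\begin{itemize}
\item[(i)] $\diam A<\delta_0$, or $\diam\Psi^r(A)<\delta_0$ for some attainable $\Psi$;
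\item[(ii)] the Hausdorff measure $\mathcal H^q(A)$ is zero, where $q$ is as in Lemma \ref{lem:local}.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\diam A<\delta_0$, take $\Psi=U_t(0)$ with $t$ small. By \eqref{transl} we may assume that $\Psi^r(A)\subset B(0,\delta_0)$ in $M$. Now apply Condition \ref{C2}, the Markov property and \eqref{delta0}.

(ii) Cover $A$ by finitely many balls $B(x_i,\delta_i)$ with $x_i\in A$ and $\sum\delta_i^q$ small. By Lemma \ref{lem:local}, with probability at least $1/2$ the diameters of the images of all these balls tend to zero. The centres merge by Lemma \ref{lem:slip}.
\end{proof}

Put $\Theta_t(r,\omega)=(r+t\nu,\theta_t\omega)$. Call $T>0$ admissible if $1,T\nu_1,\dots,T\nu_m$ are rationally independent, which is true for all but countably many $T$. Since $\theta_T$ is mixing, $\Theta_T$ is then ergodic for $dr\times P$.

\begin{lemma}\label{lem:WW}
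Let $T$ be admissible, and let $\zeta(r,\omega)$ be bounded, measurable and upper semicontinuous in $r$. Then
$$\limsup_{n\to\infty}\frac1n\,\E\sup_r\sum_{j<n}\zeta(\Theta_{jT}(r,\omega))\le\int\E\zeta\,dr .$$
\end{lemma}
\begin{proof}
The functions $\sup_{r'}\{\zeta(r',\omega)-N\dist(r,r')\}$ decrease to $\zeta$ as $N\to\infty$. So we may assume that $\zeta$ is Lipschitz in $r$, uniformly in $\omega$. Its Fej\'er means in $r$ then converge uniformly. It therefore suffices to show that, for $\zeta=Z(\omega)e^{2\pi i\langle\mathbf k,r\rangle}$ with $Z$ bounded, the averages converge to $\int\E\zeta\,dr$ in $L^1(P;C(\T^m))$. For $\mathbf k=0$ this is the ergodic theorem. For $\mathbf k\ne0$ the modulus of the average is
$$\Big|\frac1n\sum_{j<n}e^{2\pi ijT\langle\mathbf k,\nu\rangle}Z(\theta_{jT}\omega)\Big| ,$$
which does not depend on $r$. It tends to zero in $L^2$ by the mean ergodic theorem, because $e^{2\pi iT\langle\mathbf k,\nu\rangle}\ne1$ and $\theta_T$ has no eigenvalue other than $1$.
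\end{proof}

\begin{proposition}\label{prop:smooth}
Let $K'(\omega)\subset\T^m\times M$ be an $\F^-$-measurable random compact set which contains $K(\omega)$ and satisfies \eqref{Kinv}. Suppose that $K'(r,\omega)$ is shrinkable at $r$ for a set of $(r,\omega)$ of positive measure. Then the hull is smooth, and almost surely $K'(\omega)$ is its graph.
\end{proposition}
\begin{proof}
All fibres of $K'$ are non-empty, and $\Delta(r,\omega)=\diam K'(r,\omega)$ is upper semicontinuous in $r$. Fix an admissible $T$ with $\int a_T\,d\bar\mu<0$.

\emph{Step 1: almost every fibre is a point.} We argue as in \cite{FGS}. Since $K'$ is independent of $\F^+$, the hypothesis and \eqref{Kinv} give $\Delta\circ\Theta_{nT}\to0$ on a set of positive measure. By the ergodic theorem applied to $\min(\Delta,1)$, we have $\Delta=0$ almost everywhere. Thus $K'(r,\omega)=\{\tp(r,\omega)\}$ for almost every $(r,\omega)$.

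\emph{Step 2: every fibre is a point.} Define
$$\zeta(r,\omega)=\max\Big\{-A,\ \log\sup\big\{\|Du^r_T(\omega)(y)\|:\dist(y,K'(r,\omega))\le\Delta(r,\omega)+\varrho\big\}\Big\}.$$
This function is bounded and upper semicontinuous in $r$. By Step 1 and the independence of $\tp$ from $\F^+$, its integral decreases to $\int a_T\,d\bar\mu$ as $A\uparrow\infty$ and $\varrho\downarrow0$. Fix $A$ and $\varrho$ for which the integral is negative. By Lemma \ref{lem:WW} there is $n_0$ such that
$$G(\omega)=\sup_r\sum_{j<n_0}\zeta(\Theta_{jT}(r,\omega))\quad\text{satisfies}\quad\E G<0 .$$
Put $T_1=n_0T$. A shortest segment between two points of a fibre stays within $\Delta$ of the fibre, so $\Delta\circ\Theta_T\le e^\zeta\Delta$. Therefore
$$\sup_r\Delta(r,\theta_{T_1}\omega)\le e^{G(\omega)}\sup_r\Delta(r,\omega).$$
By the ergodic theorem, the stationary sequence $\sup_r\Delta(r,\theta_{nT_1}\omega)$ tends to zero, so it vanishes almost surely. Hence the compact set $K'(\omega)$ is the graph of a continuous map $\psi(\cdot,\omega)$. By continuity in probability, $\psi$ is a modification of $\tp$. With $\varrho_1=\varrho e^{-LT_1}$, the chain rule gives
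\begin{equation}\label{tube}
\|Du^r_{T_1}(\omega)(y)\|\le e^{G(\omega)}\quad\text{whenever }\dist(y,\psi(r,\omega))\le\varrho_1 .
\end{equation}

\emph{Step 3: smoothness.} The sums $\sum_{i<j}G(\theta_{iT_1}\omega)$ tend to $-\infty$, so they attain a maximum over $j\ge0$. By stationarity, with positive probability they are all non-positive. Thus, for small $\eta>0$, the following event $E$ has positive probability: all these sums are non-positive, and $\psi(\cdot,\omega)$ oscillates by at most $\varrho_1$ on balls of radius $\eta$.

Fix a typical $\omega$. Put $\omega_j=\theta_{-jT_1}\omega$, $G_j=G(\omega_j)$ and
$$\phi_j(r)=\psi(r-jT_1\nu,\omega_j),\qquad F_j(r,x)=u^{r-jT_1\nu}_{T_1}(\omega_j)x,$$
so that $\phi_{j-1}(r)=F_j(r,\phi_j(r))$. We have $G_1+\dots+G_j=j\E G+o(j)$. By \eqref{deriv} and stationarity, the derivatives of $F_j$ of orders $1,\dots,s$ on $\{|Qx|\le R(\omega_j)+\varrho\}$ are bounded by numbers $H_{s,j}=e^{o(j)}$.

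There are infinitely many $n$ with $\omega_n\in E$. For such an $n$, define smooth maps on a ball $O=B(r_0,\eta)$ by
$$y_n\equiv\phi_n(r_0),\qquad y_{j-1}(r)=F_j(r,y_j(r)).$$
By \eqref{tube} and downward induction, $\dist(y_j,\phi_j)\le\varrho_1e^{G_{j+1}+\dots+G_n}\le\varrho_1$ on $O$. In particular $y_0\to\phi_0$ uniformly on $O$ as $n\to\infty$. The chain rule gives, with suprema over $O$,
$$\|\partial^sy_{j-1}\|\le e^{G_j}\|\partial^sy_j\|+C_sH_{s,j}\Big(1+\sum_{1\le i<s}\|\partial^iy_j\|\Big)^s,\qquad\partial^sy_n=0 .$$
Suppose that $\sum_{1\le i<s}\|\partial^iy_j\|\le A_j$, where $A_j=e^{o(j)}$ does not depend on $n$. This is vacuous for $s=1$. Then
$$\|\partial^sy_j\|\le C_s\sum_{i>j}e^{G_{j+1}+\dots+G_{i-1}}H_{s,i}(1+A_i)^s .$$
As $\E G<0$, the right-hand side is finite and at most $e^{o(j)}$, and it does not depend on $n$. By induction on $s$, every derivative of $y_0$ is bounded independently of $n$. So $\phi_0=\psi(\cdot,\omega)$ is $C^\infty$ on $O$, and hence on $\T^m$.

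\emph{Step 4: perfection.} Let $\Omega_0$ be the set of $\omega$ such that $\psi(\cdot,\theta_s\omega)$ is $C^\infty$ for almost every $s$ and, for almost every pair $s<t$,
$$u^{r+s\nu}_{t-s}(\theta_s\omega)\psi(r+s\nu,\theta_s\omega)=\psi(r+t\nu,\theta_t\omega)\quad\text{for all }r .$$
This set is shift-invariant, and it has full measure by Fubini's theorem. For $\omega\in\Omega_0$, the smooth map $r\mapsto u^{r+s\nu}_{-s}(\theta_s\omega)\psi(r+s\nu,\theta_s\omega)$ is the same for almost every $s<0$. Take it as $\tp(\cdot,\omega)$. It equals $\psi(\cdot,\omega)$ almost surely, and it satisfies \eqref{inv} identically by the cocycle property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
The two cases exclude each other. Suppose that the hull is not smooth. By Proposition \ref{prop:smooth} and Lemma \ref{lem:shrinkable}, almost surely
$$\diam K(r,\omega)\ge\delta_0\quad\text{and}\quad\mathcal H^q(K(r,\omega))>0\quad\text{for almost every }r .$$
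The first inequality extends to every $r$ by upper semicontinuity. The second gives $\mathcal H^{m+q}(K(\omega))>0$, by the slicing inequality $\int^*\mathcal H^q(K(r,\omega))\,dr\le C\,\mathcal H^{m+q}(K(\omega))$ (\cite[Theorem 7.7]{Mattila}).
\end{proof}

\section{Classification of random quasi-periodic paths}
Write $\partial_\nu=\sum_i\nu_i\partial_{r_i}$.

\begin{definition}
The forcing is \emph{removable} if there are a linear subspace $V\subset\R^d$ with $V\cap(\R^k\times\{0\})=\{0\}$ and smooth maps $h:\T^m\to M$ and $g:\R^d/V\to\R^d/V$ such that
\begin{equation}\label{removable}
\pi\big[b(r,h(r)+x)-\partial_\nu h(r)\big]=g(\pi x)\quad\text{for all }r\in\T^m,\ x\in\R^d,
\end{equation}
where $\pi:\R^d\to\R^d/V$ is the quotient map.
\end{definition}
In words, $Y_t=\pi(X_t-h(r+t\nu))$ retains all the angles and solves the autonomous equation
\begin{equation}\label{aut}
dY_t=g(Y_t)\,dt+\pi\sigma\,dW_t .
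\end{equation}
Equation \eqref{removable} implies that $V$ is \emph{invariant}, by which we mean
\begin{equation}\label{Vinv}
b(r,x+z)-b(r,x)\in V\quad\text{for all }r,x\text{ and all }z\in V .
\end{equation}

\begin{theorem}\label{thm:main}
Assume $\lambda<0$ and proximality. The attracting hull is smooth if the forcing is removable, and strange if it is not.
\end{theorem}

We prove three lemmas first. In the first two we assume the hypotheses of the theorem and that the hull is smooth. Let $S$ be the support of the law of $\tp$ in $C(\T^m,M)$. We identify each element of $S$ with any of its continuous lifts $\R^m\to\R^d$.

\begin{lemma}\label{lem:S}
\begin{itemize}
\item[(i)] If $\psi\in S$ and $\Psi\in\A_t$, then $r\mapsto\Psi^{r-t\nu}\psi(r-t\nu)$ belongs to $S$. Also $\psi+c\in S$ for all $c\in\R^d$.
\item[(ii)] If $\psi_1,\psi_2\in S$, then for every $r\in\R^m$,
$$\ell(r,\psi_1(r),\psi_2(r))=\ell(0,\psi_1(0),\psi_2(0))\quad\text{a.s.}$$
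\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{inv}, $\tp(\cdot,\theta_t\omega)$ is a continuous function of the independent random elements $\tp(\cdot,\omega)$ and $u_t(\omega)$. This function maps the product of their supports into $S$, which is the first claim. For the second, take $\Psi=U_t(0)+c$ and let $t\to0$.

(ii) Changing the lifts adds the same lattice vector to both sides. Let $\psi_1,\psi_2$ first be independent copies of $\tp$, independent of $\F^+$, and put $\psi^t_i(r)=u^r_t\psi_i(r)$. As a map into $M$, each $\psi_i^t(\cdot-t\nu)$ has the law of $\tp$. So the law of the modulus of continuity of $\psi^t_i$ does not depend on $t$. By Lemma \ref{lem:slip}, $\dist(\psi^t_1(r),\psi^t_2(r))\to0$ almost surely for each $r$. Together these facts give
$$\sup_r\dist(\psi^t_1(r),\psi^t_2(r))\to0\quad\text{in probability}.$$
When this supremum is less than $1/4$, the continuous map $\psi^t_2-\psi^t_1$ on the connected space $\R^m$ stays within $1/4$ of a single point of $\Gamma$. Letting $t\to\infty$ gives the identity for almost every pair $(\psi_1,\psi_2)$. Such pairs are dense in $S\times S$, and $\ell$ is continuous in probability. So the identity holds for all pairs.
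\end{proof}

\begin{lemma}\label{lem:V}
There is an invariant subspace $V$ with $V\cap(\R^k\times\{0\})=\{0\}$ such that $\pi(\psi_2-\psi_1)$ is constant for all $\psi_1,\psi_2\in S$.
\end{lemma}
\begin{proof}
The set $\mathcal Z=\{(r,x,y):\ell(r,x,y)=0\text{ a.s.}\}$ is closed. Put
$$V_r=\{z\in\R^d:(r,x,x+z)\in\mathcal Z\text{ for all }x\in\R^d\}.$$
Since $\ell(r,x,y)+\ell(r,y,y')=\ell(r,x,y')$, this is a closed subgroup of $\R^d$. Apply Lemma \ref{lem:S} to the pairs $\psi+c$, $\psi+c+z$, with $\psi\in S$ fixed and $c$ arbitrary. This shows that $V_r=V_0$ for all $r$. Let $V$ be the connected component of $0$ in $V_0$. It is a linear subspace.

Suppose that $0\ne z\in V\cap(\R^k\times\{0\})$. By recurrence of rotations of $\T^k$, there are integers $n_j\to\infty$ and points $e_j\in\Gamma\setminus\{0\}$ with $n_jz-e_j\to0$. Then
$$\ell(0,0,n_jz-e_j)=\ell(0,0,n_jz)-e_j=-e_j .$$
But the left-hand side tends to $\ell(0,0,0)=0$ in probability, which is a contradiction.

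Next let $z\in V$. By the Markov property, $(r+t\nu,u^r_tx,u^r_t(x+z))\in\mathcal Z$ almost surely. As $\mathcal Z$ is closed, Condition \ref{C2} allows us to replace $u_t$ by any element of $\A_t$, and in particular by $U_t(0)+c$ for any $c$. Hence
$$U^r_t(0)(x+z)-U^r_t(0)x\in V_0 .$$
This vector is continuous in $t$ and equals $z$ at $t=0$, so it lies in $V$. Differentiating at $t=0$ gives \eqref{Vinv}.

Finally, let $\psi_1,\psi_2\in S$. After translating $\psi_2$ we may assume that $\psi_2(0)=\psi_1(0)$. By Lemma \ref{lem:S}, $\ell(r,\psi_1(r)+c,\psi_2(r)+c)=0$ almost surely, for all $r$ and $c$. So $\psi_2(r)-\psi_1(r)\in V_0$. By continuity in $r$, it lies in $V$.
\end{proof}

The third lemma uses only Condition \ref{C1}. It relies on the familiar fact from control theory that rapid switching produces convex combinations of vector fields.

\begin{lemma}\label{lem:shrink}
Let $V$ be an invariant subspace with $V\cap(\R^k\times\{0\})=\{0\}$, and let $A$ be a bounded subset of a coset of $V$. Then for every $r$, the infimum of $\diam\Psi^r(A)$ over attainable $\Psi$ is zero.
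\end{lemma}
\begin{proof}
Give $V$ the inner product $(z,z')=\langle Qz,Qz'\rangle$, with norm $\|\cdot\|$. By \eqref{Vinv}, attainable maps send cosets of $V$ into cosets of $V$. The radius of a subset of a coset is the infimum of the radii of the $\|\cdot\|$-balls containing it. Let $\varrho$ be the infimum of the radii of the sets $\Psi^r(A)$, and suppose that $\varrho>0$. Take a minimizing sequence $\Psi_j\in\A_{t_j}$ for which $r+t_j\nu$ converges, say to $r_*$. The vector field $B(z)=b(r_*,z)-b(r_*,0)$ maps $V$ to $V$. By Condition \ref{C1}(2),
$$(B(z),z)\le C-\tfrac\alpha2\|z\|^2 .$$

We claim that there are $a,c_1,\dots,c_N\in V$ and positive weights $s_i$ with sum one such that
$$\bar B(z)=a+\sum_is_iB(z+c_i)\quad\text{satisfies}\quad(\bar B(z),z)<0\ \text{ for }\|z\|=\varrho .$$
The functions $z\mapsto(\bar B(z),z)$ form a convex set of continuous functions on the sphere $\|z\|=\varrho$. If the claim fails, this set misses the open cone of strictly negative functions. By the Hahn--Banach theorem, there is then a probability measure $\eta$ on the sphere with $\int(\bar B(z),z)\,d\eta\ge0$ for all choices of $\bar B$. Since $a$ is arbitrary, $\eta$ has mean zero, and $\int(B(z+c),z)\,d\eta\ge0$ for all $c\in V$. Let $Z_1,Z_2,\dots$ be independent with law $\eta$, and put $\Sigma_n=Z_1+\dots+Z_n$. Conditioning on $\Sigma_{n-1}$ and then using symmetry,
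$$0\le n\,\E(B(\Sigma_n),Z_n)=\E(B(\Sigma_n),\Sigma_n)\le C-\tfrac\alpha2n\varrho^2 .$$
This is false for large $n$, which proves the claim.

Let $\Phi\in\A_\epsilon$ be the composition of the maps $x\mapsto U_{s_i\epsilon}(0)(x+c_i)-c_i$, $i=1,\dots,N$. Uniformly for $z\in V$ with $\|z\|\le\varrho$,
$$\Phi^{r_*}z-\Phi^{r_*}0+\epsilon\bar B(0)=z+\epsilon\bar B(z)+O(\epsilon^2),$$
and the left-hand side lies in $V$. By the claim, for small $\epsilon$ its norm is less than $\varrho$ on the whole closed ball. So $\Phi^{r_*}$ maps this ball to a set of radius less than $\varrho$. By continuity the same is true for phases near $r_*$ and slightly larger balls. For large $j$, apply $\Psi_j$, then a translation, then $\Phi$. The image of $A$ has radius less than $\varrho$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:dich}, it suffices to show that the hull is smooth if and only if the forcing is removable.

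Necessity: Suppose that the hull is smooth. Take $V$ from Lemma \ref{lem:V}, and choose a $C^\infty$ element $h\in S$. By Lemma \ref{lem:S}(i), for all $x\in\R^d$ and $t>0$ the map $r\mapsto U_t^{r-t\nu}(0)(h(r-t\nu)+x)$ belongs to $S$. By Lemma \ref{lem:V},
$$\pi\big[U^r_t(0)(h(r)+x)-h(r+t\nu)\big]$$
does not depend on $r$. Differentiating at $t=0$, we find that $\pi[b(r,h(r)+x)-\partial_\nu h(r)]$ does not depend on $r$. By \eqref{Vinv} it depends on $x$ only through $\pi x$. This is \eqref{removable}.

Sufficiency: Suppose that \eqref{removable} holds. As $\pi$ is injective on $\R^k\times\{0\}$, the group $\pi\Gamma$ is discrete, and $\pi$ induces a map from $M$ to $(\R^d/V)/\pi\Gamma$. The point
$$\pi\big[u_t^{r-t\nu}(\theta_{-t}\omega)h(r-t\nu)-h(r)\big]$$
is the value at time $0$ of the solution of \eqref{aut} started from $0$ at time $-t$. So it does not depend on $r$. Letting $t\to\infty$, we get a random variable $Y$ such that $\pi(\tp(r)-h(r))=Y$ almost surely, for each $r$. Hence, almost surely, $K(\omega)$ lies in the closed set $\{(r,x):\pi(x-h(r))=Y(\omega)\}$. Each fibre $K(r,\omega)$ therefore lies in the image in $M$ of one coset of $V$. Since $Q$ is injective on $V$, the fibre is the image of a bounded subset of this coset. It is shrinkable by Lemmas \ref{lem:shrink} and \ref{lem:shrinkable}, and Proposition \ref{prop:smooth} shows that the hull is smooth.
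\end{proof}

\section{Euclidean spaces, tori and the pendulum}
We begin by checking the sign of the exponent in dimension one. The proof is the relative entropy argument of \cite{Bax89}, applied to the lifted process.

\begin{lemma}\label{lem:1d}
Let $d=1$ and $\sigma\ne0$. Then $\lambda<0$, unless $M=\T$ and $b$ does not depend on $x$.
\end{lemma}
\begin{proof}
Here $\log Du^r_t=\int_0^t\partial_xb\,ds$ along the solution, so $\lambda=\sup_{\mathcal I}\int\partial_xb\,d\mu$. The supremum is attained, because $\mathcal I$ is compact and $\partial_xb\le L$. Write a maximizer as $\mu=\int\delta_r\times\rho_r\,dr$. Then $\rho_{r+\nu}=\E[(u^r_1)_*\rho_r]$ for almost every $r$.

For a density $\rho$ let $H(\rho)=\int\rho\log\rho\,dx$, which is at least $-C-\int|Qx|^2\rho\,dx$. By Girsanov's theorem, the relative entropy of the law of $u^r_1x$ with respect to that of $x+\sigma W_1$ is at most $\frac1{2\sigma^2}\E\int_0^1|b|^2ds$. The latter law has a bounded density, so the former has $H\le C(1+|Qx|)^p$. By convexity, $\rho_r$ has a density for almost every $r$, and $r\mapsto H(\rho_r)$ is integrable. Convexity and a change of variables give
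$$H(\rho_{r+\nu})\le\E H\big((u^r_1)_*\rho_r\big)=H(\rho_r)-\int a_1(r,x)\,\rho_r(dx).$$
Integrating over $r$ yields $\lambda\le0$.

If $\lambda=0$, strict convexity gives $(u^r_1)_*\rho_r=\rho_{r+\nu}$ almost surely, for almost every $r$. Then $\Psi^r_*\rho_r=\rho_{r+\nu}$ for all $\Psi\in\A_1$. By \eqref{transl}, $\rho_{r+\nu}$ is translation invariant. So $M=\T$, and every $U^r_1(w)$ preserves Lebesgue measure. Every continuous path is a controlled trajectory, so $\int_0^1\partial_xb(r+s\nu,x_s)\,ds=0$ along all of them. Since $\partial_xb$ has mean zero in $x$, it vanishes.
\end{proof}

\begin{corollary}[Euclidean spaces]\label{cor:Rd}
Let $M=\R^d$ and $\lambda<0$; if $d=1$ it is enough that $\sigma\ne0$. Then there is a smooth attracting hull, and almost surely, for every bounded $B\subset\R^d$,
$$\lim_{t\to\infty}\ \sup_{r\in\T^m,\,x\in B}\big|u_t^{r-t\nu}(\theta_{-t}\omega)x-\tp(r,\omega)\big|=0 .$$
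\end{corollary}
\begin{proof}
Lemma \ref{lem:shrink} with $V=\R^d$ shows that the equation is proximal. With Lemma \ref{lem:shrinkable}, it also shows that every compact set is shrinkable. By Lemma \ref{lem:absorb}, the lifted cocycle on $\T^m\times\R^d$ has an $\F^-$-measurable compact absorbing set. It therefore has a global random attractor (\cite{CF94}): an invariant $\F^-$-measurable random compact set $K'$ which almost surely attracts all bounded sets in the pull-back sense. This set contains $K$, so by Proposition \ref{prop:smooth} it is the graph of the smooth hull.
\end{proof}

The corollary covers the stochastic resonance model of the introduction. It also covers the smooth scalar equations with SNAs constructed in \cite{Fuhrmann}, once they are made dissipative outside a compact set. Any non-zero additive noise replaces such an SNA by a single $C^\infty$ random torus.

\begin{corollary}[Tori]\label{cor:torus}
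Let $M=\T^d$. Assume that $\lambda<0$ and that an attracting hull exists. Then the hull is strange unless
\begin{equation}\label{frame}
b(r,x)=g(x-h(r))+\partial_\nu h(r)
\end{equation}
for some smooth $g:\T^d\to\R^d$ and $h:\T^m\to\T^d$. In particular, it is strange if $b(r,x)=b_0(x)+f(r)$ with $f$ non-constant.
\end{corollary}
\begin{proof}
Here $V=\{0\}$, so \eqref{removable} is \eqref{frame}. Suppose that $b_0+f$ has this form. Then $b_0(\cdot+h(r))-b_0(\cdot+h(0))$ is constant with mean zero, so $h(r)-h(0)$ is a period of $b_0$. A non-zero period in $\T^d$ would contradict proximality. So $h$ is constant, and then $f$ is constant.
\end{proof}

\begin{corollary}[The circle]\label{cor:circle}
Let $M=\T$ and $\sigma\ne0$, and let $b$ be any smooth drift which has no period in $(0,1)$ as a function of $x$. Then $\lambda<0$ and an attracting hull exists. If $b$ has the form \eqref{frame}, the hull is smooth. Otherwise it is strange and $K(\omega)=\T^m\times\T$ almost surely.
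\end{corollary}
Every drift that depends on $x$ satisfies the assumption on periods after a rescaling of $x$.
\begin{proof}
We have $\lambda<0$ by Lemma \ref{lem:1d}. We claim that attainable maps make any arc of length less than one arbitrarily short. Let $z<1$ be the infimum of the lengths of its images, and suppose that $z>0$. The function $b(r,x+z)-b(r,x)$ has mean zero in $x$ and does not vanish identically. So it is negative at some $(r_*,x_*)$. Take an arc of length close enough to $z$, at a phase close enough to $r_*$. Translating its left end to $x_*$ and applying $U_\epsilon(0)$, for a fixed small $\epsilon$, makes it shorter than $z$.

We can wait for such a phase without changing the length. Indeed, for $w(s)=Ns$, averaging shows that $U^r_t(w)-Nt$ converges to a translation as $N\to\infty$. This contradicts the definition of $z$ and proves the claim.

Hence the equation is proximal, and every compact proper subset of $\T$ is shrinkable. Theorem \ref{thm:main} gives the alternative. In the strange case, Proposition \ref{prop:smooth} shows that $K(r,\omega)=\T$ for almost every $(r,\omega)$. Since $K(\omega)$ is closed, it is the whole space.
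\end{proof}

\begin{example}[Damped pendulum]
Let $\gamma>0$, $\sigma\neq0$, and let $f\in C^\infty(\T^m)$ be non-constant. On $\T\times\R$ consider
$$dy=v\,dt,\qquad dv=\big(-\gamma v-\sin2\pi y+f(r+t\nu)\big)dt+\sigma\,dW_t .$$
Whenever $\lambda<0$, an attracting hull exists and is strange. For each $\gamma$ and each sufficiently small $\sigma\ne0$, we have $\lambda<0$ for all $f$ with $\sup|f|$ small enough.
\end{example}
\begin{proof}
Condition \ref{C1} is clear, and Condition \ref{C2} is Remark \ref{rem:second}. Given two points, translate them to positions $\pm x$ and cancel $f$ by a control. The unforced equation is odd, and each of its solutions converges to an equilibrium $e\in\frac12\Z\times\{0\}$. Since $e=-e$ in $M$, the equation is proximal.

Suppose that the forcing is removable. Then $V=\{0\}$, or $V$ is spanned by a vector $(s,1)$. In the second case \eqref{Vinv} requires $1=-s(2\pi s\cos2\pi y+\gamma)$ for all $y$, which is impossible. So $V=\{0\}$. With $h=(h_1,h_2)$, both
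$$v+h_2-\partial_\nu h_1\quad\text{and}\quad-\gamma(v+h_2)-\sin2\pi(y+h_1)+f-\partial_\nu h_2$$
are independent of $r$. The second expression shows that $h_1$ is constant, and then the first shows that $h_2$ is constant. So $f$ is constant, contrary to our assumption. Theorem \ref{thm:main} now applies.

For the last statement, fix $T$ with $\|e^{TDb(0)}\|<1$. When $f=0$, the function $a_T$ does not depend on $r$. Every $\mu\in\mathcal I$ then projects to the unique invariant law of the Langevin equation, which is the Gibbs measure. This measure concentrates at the origin as $\sigma\to0$. Since $Db$ is bounded, $\int a_T\,d\mu\to\log\|e^{TDb(0)}\|<0$. Fix $\sigma$ so small that the integral is negative. If $\sup|f_j|\to0$, invariant measures for the forcings $f_j$ are tight by Lemma \ref{lem:absorb}, and their limit points are invariant for $f=0$. The corresponding functions $a_T$ are uniformly bounded and converge locally uniformly. Hence $\lambda<0$ for large $j$.
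\end{proof}

\end{document}
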